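# A short proof of the theorem on the two largest components of the percolated random geometric graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lichev, Lodewijks, Mitsche and Schapira proved that the supercritical percolated random geometric graph in a square of area $n$ has a largest component obeying a strong law of large numbers, and a second-largest component of order $(\log n)^2$. We give a short proof. Its only inputs from percolation theory are the Harris–FKG inequality and uniqueness of the infinite component. The main step is to reflect a single path repeatedly until its copies form a circuit.

## 1. The theorem and its history

Fix $p\in(0,1]$. The graph $G_\lambda$ has as vertices a Poisson process of intensity $\lambda$ in $\mathbb R^2$. Each pair of vertices at distance at most $1$ is joined independently with probability $p$. Let $\theta(\lambda)$ be the probability that a vertex added at the origin lies in an infinite component, and let $\lambda_c=\inf\{\lambda:\theta(\lambda)>0\}$.

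Write $G_\lambda[U]$ for the subgraph induced by the vertices in $U$, and put $\Lambda_n=[0,\sqrt n]^2$. Let $L_1(n)$ and $L_2(n)$ be the numbers of vertices in the largest and second-largest components of $G_\lambda[\Lambda_n]$.

**Theorem.** *Let $p\in(0,1]$ and $\lambda>\lambda_c$. Then $L_1(n)/n\to\lambda\theta(\lambda)$ almost surely. Moreover, there are $c_1,c_2>0$, depending only on $\lambda$ and $p$, such that*
$$\mathbb P\big(c_1(\log n)^2\le L_2(n)\le c_2(\log n)^2\big)=1-O(n^{-2}).$$

This is Theorem 1.1 of Lichev, Lodewijks, Mitsche and Schapira [9], where the error probability is stated as $o(1)$.

### Previous work

The case $p=1$ is treated in Penrose's book [11]. For $p<1$ the difficulty is that two paths may cross without being connected. Penrose [12] proved that $L_1(n)/n\to\lambda\theta(\lambda)$ and $L_2(n)/n\to0$ in probability. His key estimate connects two distant discs inside a region comparable to their distance. It adapts a scale-selection and gluing argument of Duminil-Copin, Sidoravicius and Tassion [2].

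To my knowledge, the only proof of the full theorem is the one in [9]. It quotes Penrose's estimate and his weak law, and adds:

- a box-crossing theory, built from circuits in annuli at many scales;
- Liggett–Schonmann–Stacey domination, together with exponential decay and large deviations for percolation on $\mathbb Z^2$;
- an exploration of nested outermost circuits, with a stopping time and a local sprinkling at each circuit.

Later work gives slab theorems and an $L^1$ law for the largest component in higher dimensions [3, 7, 13]. Diskin, Easo, Radhakrishnan, Sudakov and Tassion [1] proved sharp tail bounds for finite supercritical clusters on infinite transitive graphs. Their theorem does not cover Poisson vertex sets or boxes with boundary.

### What is new

The contribution is the proof. It uses no result of [9] or [12] and none of the three ingredients listed above. There are two simplifications.

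1. **Connecting two discs** (Section 4). A curve that crosses a wedge forms a circuit together with its mirror images. By the square-root trick, a large disc at the apex therefore connects to the neighbourhood of that one curve. This gives Penrose's estimate directly, and at every large scale.
2. **Excluding a second large component** (Section 5). A Peierls count produces a connected set that every long path crosses many times. One global sprinkling, revealed in the right order, then attaches all long components to this set.

Several ideas are borrowed. Reflecting a revealed path is the classical Russo–Seymour–Welsh device. Lemma 1 is a Poisson version of the cluster repulsion argument in [6, Proposition 2.1] and [1, Section 2]. Lemma 2 is a form of the sprinkling lemma of Grimmett and Marstrand [4]. The good blocks are a variant of those in [2, 12]. All of these steps are proved in full below.

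## 2. Notation and standard facts

Let $D_r(x)$ be the closed disc of radius $r$ about $x$, and let $D_r=D_r(0)$. For $S\subset\mathbb R^2$, let $|S|$ be its area and $S^+$ the set of points within distance $1$ of $S$. Edges are drawn as straight segments, and diameters are Euclidean.

We write "$A\leftrightarrow T$ in $U$" if some path with all its vertices in $U$ starts in $A$ and ends in $T$. A single vertex counts as a path. The subscript in $\mathbb P_\lambda$ indicates the intensity.

We use the superposition, marking and Mecke theorems for Poisson processes [8], Menger's theorem, and the following three facts.

**Uniqueness** [10, Chapter 6]. If $\lambda>\lambda_c$, then $G_\lambda$ almost surely has exactly one infinite component. In particular,
$$\eta_\lambda(K):=\mathbb P_\lambda(\text{no vertex in }D_K\text{ lies in an infinite component})\longrightarrow0\qquad(K\to\infty).$$

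**Square-root trick.** Events that are increasing in the vertices and edges are positively correlated (Harris–FKG; see [5] for this model). Hence, if $m$ increasing events have equal probability and their union fails with probability at most $\eta$, then each fails with probability at most $\eta^{1/m}$.

**Lattice duality.** Colour the sites of a rectangle in $\mathbb Z^2$ black or white. Then there is a black left–right nearest-neighbour path or a white top–bottom $*$-path. A $*$-path is a self-avoiding path that may also take diagonal steps.

Let $Q\supset D_K(x)$ be a square centred at $x$. An *arm* to a side of $Q$ is a path in $Q$ from $D_K(x)$ to a vertex within distance $1$ of that side. An infinite path from $D_K(x)$, stopped just before it leaves $Q$, is an arm to some side. So, by the square-root trick,
$$\mathbb P_\lambda(\text{there is no arm to a given side of }Q)\le\eta_\lambda(K)^{1/4}.\tag{1}$$

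## 3. Two sprinkling lemmas

In this section $0<\mu<\lambda$, and $U$ is a bounded Borel set. We obtain $G_\lambda$ from $G_\mu$ by adding an independent Poisson process of *new* vertices, of intensity $\lambda-\mu$, together with their edges. Put
$$\delta=p^2(\lambda-\mu).$$

**Lemma 1 (absorption).** *Let $B$ be a set of vertices of $G_\mu[U]$, chosen as a function of $G_\mu[U]$, and let $a>0$. The probability that $G_\lambda[U]$ has a component whose vertex set $C$ satisfies*
$$C\cap B=\emptyset\qquad\text{and}\qquad|B^+\cap C^+\cap U|\ge a\tag{2}$$
*is at most $\lambda|U|e^{-\delta a}$.*

*Proof.* Condition on $G_\mu[U]$. Call a new vertex in $U$ a *hook* if it has an edge to $B$. By the marking theorem, the hooks and the other new vertices form independent Poisson processes. The hooks have intensity at least $p(\lambda-\mu)$ on $B^+\cap U$.

Let $F$ be $G_\lambda[U]$ with the hooks deleted. A component of $G_\lambda[U]$ that avoids $B$ contains no hook. It is therefore a component of $F$ with no edge to a hook.

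Condition on $F$ as well. This reveals nothing about the hooks or about their edges to vertices outside $B$. For a component $C$ of $F$ satisfying (2), the number of hooks with an edge to $C$ is thus Poisson with mean at least $\delta a$. It is zero with probability at most $e^{-\delta a}$. Now sum over the components of $F$, whose expected number is at most $\lambda|U|$. ∎

For a Borel set $T\subset U$, let $C_T$ be the set of vertices connected to $T$ in $G_\mu[U]$. Define the *halo* of $T$ by
$$\widehat T=T\cup(C_T^+\cap U).$$
The next lemma says that, to connect $A$ to $T$, it is enough to connect $A$ to $\widehat T$ in an independent copy of the graph.

**Lemma 2 (gluing).** *Suppose that $\lambda\le2\mu$, and let $A,T\subset U$ be Borel sets. For deterministic $S\subset U$, put $q(S)=\mathbb P_\mu(A\not\leftrightarrow S\text{ in }U)$. Then*
$$\mathbb P_\lambda(A\not\leftrightarrow T\text{ in }U)\le\big(\mathbb E\,q(\widehat T)\big)^{\delta/\mu}.$$

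*Proof.* Let $W=|\widehat A\cap\widehat T|$. Given $G_\mu$, each new vertex in $\widehat A\cap\widehat T$ independently links $A$ to $T$ with probability at least $p^2$, since at most two specified edges are needed. As $\delta\le\mu$, Jensen's inequality gives
$$\mathbb P_\lambda(A\not\leftrightarrow T\text{ in }U)\le\mathbb E\,e^{-\delta W}\le\big(\mathbb E\,e^{-\mu W}\big)^{\delta/\mu}.$$
It remains to show that $\mathbb E\,e^{-\mu W}\le\mathbb E\,q(\widehat T)$.

For fixed $S$, let $Y_S$ be the set of vertices connected to $A$ in $G_\mu[U\setminus S]$, and put $R_S=S\cap(A\cup Y_S^+)$. On any path in $U$ from $A$ to $S$, the first vertex in $S$ lies in $R_S$. The vertices in $S$ are independent of $R_S$, so
$$q(S)\ge\mathbb P_\mu(R_S\text{ contains no vertex})=\mathbb E\,e^{-\mu|R_S|}.$$

Now find $C_T$ by breadth-first search from the vertices in $T$. The search ends after finitely many steps. It inspects the Poisson process only in $\widehat T$, and it inspects only edges with both ends in $\widehat T$. Hence, given $\widehat T=S$, the graph $G_\mu[U\setminus S]$ has its unconditioned law. Moreover $R_S\subset\widehat A\cap S$. Therefore $\mathbb E[e^{-\mu W}\mid\widehat T]\le q(\widehat T)$. ∎

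## 4. Connecting two discs

**Lemma 3 (kaleidoscope).** *Consider a closed wedge with apex $0$ and angle $\pi/m$, where $m\ge2$ is an integer. Let $\Gamma$ be a deterministic polygonal curve in the wedge that joins its two sides and lies in $D_r\setminus D_K$. Let $S$ be the set of points within distance $1/2$ of $\Gamma$. Then*
$$\mathbb P_\mu(D_K\not\leftrightarrow S\text{ in }D_{r+1})\le\eta_\mu(K)^{1/(2m)}.$$

*Proof.* Reflect $\Gamma$ in one side of the wedge, and rotate the resulting pair of curves by all multiples of $2\pi/m$. These $2m$ copies of $\Gamma$ join end to end into a closed curve in $D_r\setminus D_K$ that winds once around $D_K$. Let $S_1,\dots,S_{2m}$ be the corresponding copies of $S$.

An infinite path from $D_K$ must meet this closed curve before leaving $D_r$. The edge on which it first does so lies in $D_{r+1}$, and has an endpoint within distance $1/2$ of the curve. So one of the $2m$ increasing events $\{D_K\leftrightarrow S_j\text{ in }D_{r+1}\}$ occurs. By symmetry they have equal probability, and the square-root trick applies. ∎

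**Proposition 4.** *Let $\lambda>\lambda_c$ and $x_M=(M,0)$. Then*
$$\lim_{K\to\infty}\ \limsup_{M\to\infty}\ \mathbb P_\lambda\big(D_K\not\leftrightarrow D_K(x_M)\text{ in }D_{2M}\big)=0.$$

*Proof.* Choose $\mu\in(\lambda_c,\lambda)$ with $\lambda\le2\mu$. Fix $K$, write $\eta=\eta_\mu(K)$, and let $M$ be large. We apply Lemma 2 with $A=D_K$, $T=D_K(x_M)$ and $U=D_{2M}$.

The square $x_M+[-M/2,M/2]^2$ lies in $D_{2M-1}\setminus D_K$. By (1), with probability at least $1-\eta^{1/4}$ the graph $G_\mu$ has an arm from $T$ to the top side of this square. Such an arm starts at a polar angle less than $\pi/20$. It ends at a polar angle at least
$$\arctan\frac{M/2-1}{3M/2}>\frac{\pi}{10},$$
because $\tan(\pi/10)<1/3$. So its drawing contains a curve $\Gamma$ crossing the wedge between the angles $\pi/20$ and $\pi/10$.

Every point of $\Gamma$ is within distance $1/2$ of a vertex of $C_T$. Hence $\widehat T$ contains the $1/2$-neighbourhood of $\Gamma$. Lemma 3, with $m=20$ and $r=2M-1$, now shows that $q(\widehat T)\le\eta^{1/40}$ whenever the arm exists. By Lemma 2,
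$$\mathbb P_\lambda(A\not\leftrightarrow T\text{ in }U)\le\big(\eta^{1/4}+\eta^{1/40}\big)^{\delta/\mu}.$$
The right side tends to $0$ as $K\to\infty$. ∎

## 5. Only one component has large diameter

**Proposition 5.** *Let $\lambda>\lambda_c$. There is $b>0$ such that, with probability $1-O(n^{-2})$, at most one component of $G_\lambda[\Lambda_n]$ has diameter greater than $b\log n$.*

*Proof.* Fix $\mu\in(\lambda_c,\lambda)$ and put $\delta=p^2(\lambda-\mu)$. We construct a connected set $B$ in $G_\mu[\Lambda_n]$ and then apply Lemma 1.

**Step 1: good blocks.** Let $K\ge1$ and $M\ge4K$. For a site $v\in M\mathbb Z^2$, put $Q_v=v+[-2M,2M]^2$. Call $v$ *good* if the following hold in $G_\mu[Q_v]$, and *bad* otherwise:

1. $D_K(v)$ has an arm to each side of $Q_v$;
2. $D_K(v)\leftrightarrow D_K(w)$ for each of the four lattice neighbours $w$ of $v$;
3. at most one component has a vertex in $D_K(v)$ and diameter at least $M/2$.

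For fixed $K$, condition 3 almost surely holds at $v=0$ for all large $M$. Indeed, only finitely many finite components of $G_\mu$ meet $D_K$. By uniqueness, the remaining vertices in $D_K$ are joined to each other by finitely many finite paths.

Conditions 1 and 2 are controlled by (1) and by Proposition 4 at intensity $\mu$. We can therefore fix $K$, and then $M_0\ge4K$, so that
$$\mathbb P(v\text{ is bad})\le10^{-48}\qquad\text{for all }M\ge M_0.$$

If $v$ is good, the paths in conditions 1 and 2 have diameter at least $M/2$. They therefore lie in a single component $H_v$ of $G_\mu[Q_v]$.

If $v$ and $w$ are good neighbours, then $H_v$ and $H_w$ share a vertex. To see this, take a path in $H_v$ from a vertex $x\in D_K(w)$ to $D_K(v)$. Stop it at its first vertex at distance at least $M/2$ from $x$. The stopped path lies in $Q_w$, so $x\in H_w$ by condition 3.

**Step 2: many crossings.** Let $n$ be large, and choose $M\in[M_0,2M_0]$ so that $N=\sqrt n/M$ is an integer. We use the grid of sites $M\{2,\dots,N-2\}^2$. Their squares $Q_v$ lie in $\Lambda_n$, and the outermost squares have a side on its boundary. Put
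$$k=\lceil3(1+600/\delta)\log n\rceil.$$

Let $\mathcal E$ be the event that every $*$-path of $2k$ sites in the grid has fewer than $k$ bad sites. Sites in the same one of the $16$ classes modulo $4M\mathbb Z^2$ are good independently, since their squares have disjoint interiors. So any $k$ given sites are all bad with probability at most $(10^{-48})^{k/16}=10^{-3k}$. Counting paths and their subsets gives
$$\mathbb P(\mathcal E^c)\le n\,8^{2k}\,2^{2k}\,10^{-3k}\le ne^{-k}\le n^{-2}.$$

A *good crossing* is a nearest-neighbour path of good sites joining opposite sides of the grid. On $\mathcal E$, every band of $2k$ consecutive rows contains $k$ disjoint good left–right crossings. Otherwise, by Menger's theorem, a set $Z$ of fewer than $k$ sites would meet all good left–right crossings in the band. By duality, the band would have a top–bottom $*$-path whose sites are all bad or in $Z$. The first $2k$ sites of this path would contradict $\mathcal E$. The same argument applies to columns.

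Every left–right crossing of the grid meets every top–bottom crossing. So on $\mathcal E$, Step 1 shows that all the $H_v$ with $v$ on a good crossing lie in one component of $G_\mu[\Lambda_n]$. Let $B$ be its vertex set, and put $B=\emptyset$ on $\mathcal E^c$.

**Step 3: a long component comes close to $B$ many times.** Assume $\mathcal E$, and let $C$ be a component of $G_\lambda[\Lambda_n]$ of diameter at least $2(2k+4)M$. We claim that
$$|B^+\cap C^+\cap\Lambda_n|\ge k/600.\tag{3}$$

By symmetry, assume that the vertical extent of $C$ is at least $(2k+4)M$. Then, for some integer $j$, the drawing of $C$ crosses the rectangle
$$R=[0,\sqrt n]\times[jM,(j+2k+3)M]\subset\Lambda_n$$
from top to bottom. This rectangle contains the squares $Q_v$ of the $2k$ rows $j+2,\dots,j+2k+1$. Take $k$ disjoint good left–right crossings in these rows.

For each crossing, the union of its graphs $H_v$ is connected. By condition 1, it has vertices within distance $1$ of the left and right sides of $R$. Adding two horizontal segments of length at most $1$ gives a left–right curve in $R$, which must meet the drawing of $C$.

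The meeting point is within distance $1$ of a vertex $x\in H_v$, for some site $v$ of the crossing, and within distance $1/2$ of a vertex $y\in C$. Hence the disc of radius $1/4$ about $(x+y)/2$ lies in $B^+\cap C^+\cap Q_v^+$. At least a quarter of this disc, of area $\pi/64$, lies in $\Lambda_n$.

The $k$ crossings give $k$ distinct sites $v$, and no point belongs to more than $25$ of the sets $Q_v^+$. The area in (3) is therefore at least $k\pi/1600>k/600$, as claimed.

By (3) and Lemma 1, outside an event of probability at most
$$\mathbb P(\mathcal E^c)+\lambda ne^{-\delta k/600}\le(1+\lambda)n^{-2},$$
every component of diameter at least $2(2k+4)M$ meets $B$. Since $B$ is connected, there is then at most one such component. Finally, $2(2k+4)M=O(\log n)$. ∎

## 6. Proof of the theorem

Write $\theta=\theta(\lambda)>0$ and $t=b\log n$, with $b$ as in Proposition 5. Call a vertex $x$ of $G_\lambda[\Lambda_n]$ *long* if its component contains a vertex at distance greater than $t$ from $x$. This depends only on the graph within distance $t+1$ of $x$. Let $X_n$ be the number of long vertices.

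**Counting long vertices.** A vertex added at distance more than $t+1$ from the boundary of $\Lambda_n$ is long with a probability that depends only on $t$. This probability tends to $\theta$ as $t\to\infty$. So the Mecke formula gives
$$\mathbb EX_n=(\lambda\theta+o(1))\,n.$$

Split $X_n$ into the contributions of the $O(n)$ unit lattice squares meeting $\Lambda_n$, and expand $\mathbb E(X_n-\mathbb EX_n)^4$ as a sum over quadruples of squares. Each contribution is bounded by a Poisson($\lambda$) variable, so each term is $O(1)$. By independence, a term vanishes unless each of its four squares is within distance $2t+2$ of one of the other three. This leaves $O(n^2t^4+nt^6)$ terms. By Markov's inequality,
$$\mathbb P\big(|X_n-\mathbb EX_n|>n^{4/5}\big)=O(t^4n^{-6/5}).$$
By Borel–Cantelli, $X_n/n\to\lambda\theta$ almost surely.

**Upper bound on $L_2$.** Cover $\Lambda_n$ by at most $n$ half-open grid squares of side $2t$. By the Chernoff bound, with probability at least $1-ne^{-\lambda t^2}$ each of them contains at most $8\lambda t^2$ vertices. A set of diameter at most $2t$ meets at most four of these squares. Combining this with Proposition 5, the following both hold with probability $1-O(n^{-2})$:

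- (a) every component of diameter at most $2t$ has at most $32\lambda t^2$ vertices;
- (b) at most one component has diameter greater than $t$.

Together, (a) and (b) give $L_2(n)\le32\lambda b^2(\log n)^2$.

**Strong law for $L_1$.** Almost surely, for all large $n$, (a) and (b) hold and $X_n>32\lambda t^2$. By (b), all long vertices then lie in one component. By (a), this component has diameter greater than $2t$, so all its vertices are long. Every other component has at most $32\lambda t^2$ vertices. Thus $L_1(n)=X_n$ for all large $n$, and $L_1(n)/n\to\lambda\theta$ almost surely.

**Lower bound on $L_2$.** We use the usual isolation argument, as in [9]. Put $\ell=\lfloor(\log n)/(8\lambda)\rfloor$. Place $n^{1-o(1)}$ disjoint closed squares of side $\ell+2$ in each of the left and right halves of $\Lambda_n$. Call such a square *successful* if:

- the graph in the concentric square of side $\ell$ has a component with at least $\lambda\theta\ell^2/2$ vertices; and
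- the surrounding frame of width $1$ contains no vertex.

The first event has probability tending to $1$, by the law for $L_1$ just proved. The second is independent of the first and has probability $e^{-\lambda(4\ell+4)}\ge e^{-4\lambda}n^{-1/2}$.

Different squares are independent. So, with probability at least $1-\exp(-n^{1/2-o(1)})$, each half of $\Lambda_n$ contains a successful square. The empty frames then isolate two distinct components of $G_\lambda[\Lambda_n]$, each with at least $\lambda\theta\ell^2/2$ vertices. Hence $L_2(n)\ge c_1(\log n)^2$ for a suitable $c_1>0$. ∎

**Remark.** The proof used $p$ only as a lower bound on edge probabilities. It applies unchanged when vertices at distance $r\le1$ are joined with probability $g(r)$, for any nonincreasing $g:(0,1]\to(0,1]$, on taking $p=g(1)$.

## References

1. S. Diskin, P. Easo, R. R. Radhakrishnan, B. Sudakov and V. Tassion, *Supercritical sharpness of percolation*, arXiv:2603.03257.
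2. H. Duminil-Copin, V. Sidoravicius and V. Tassion, *Absence of infinite cluster for critical Bernoulli percolation on slabs*, Comm. Pure Appl. Math. 69 (2016), 1397–1411.
3. A. Faggionato and I. Hartarsky, *Crossings and diffusion in Poisson driven marked random connection models*, arXiv:2507.03965.
4. G. R. Grimmett and J. M. Marstrand, *The supercritical phase of percolation is well behaved*, Proc. Roy. Soc. London A 430 (1990), 439–457.
5. M. Heydenreich, R. van der Hofstad, G. Last and K. Matzke, *Lace expansion and mean-field behavior for the random connection model*, arXiv:1908.11356.
6. T. Hutchcroft, *Transience and anchored isoperimetric dimension of supercritical percolation clusters*, Electron. J. Probab. 28 (2023).
7. N. Küpper and M. D. Penrose, *Largest component and sharpness in continuum percolation*, arXiv:2407.10715.
8. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2018.
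9. L. Lichev, B. Lodewijks, D. Mitsche and B. Schapira, *On the first and second largest components in the percolated random geometric graph*, arXiv:2205.10923.
10. R. Meester and R. Roy, *Continuum Percolation*, Cambridge University Press, 1996.
11. M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.
12. M. D. Penrose, *Giant component of the soft random geometric graph*, Electron. Commun. Probab. 27 (2022); arXiv:2204.10219.
13. M. D. Penrose, *Supercritical phase of the random connection model*, arXiv:2508.11562.
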